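\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linktoc=page]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[Lem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
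\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rel}{\;\mathrm{rel}\;}

\title[Group completion in the $K$-theory of groups]{Group completion in the $K$-theory of groups and the stable homology of automorphisms of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Quillen's Group Completion Theorem for the category of finitely generated groups, with free product in the role of direct sum, and determine the resulting $K$-theory space. Both results follow from an extension of Galatius' theorem from free groups to free products: we identify $H_d(\Aut(\Gamma);\Z)$ for every finitely generated group $\Gamma$ which has a free factor that is free of rank $2d+2$.
\end{abstract}

\maketitle

\begin{small} \tableofcontents \end{small}

\section*{Introduction}

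A category with finite sums and a notion of extension has two candidates for its algebraic $K$-theory. The first, $\K^{\oplus}$, is the group completion of its groupoid of isomorphisms, and records the stable homology of automorphism groups. The second, $\K$, is built from flags of subobjects by the $Q$-construction \cite{quillen} or the $\mathcal{S}_{\bullet}$-construction \cite{waldhausen}. Quillen's Group Completion Theorem identifies the two for split exact categories \cite{grayson}. Eberhardt, Lorscheid and Young asked what remains of this theorem without additivity \cite{ely}. They proved it for proto-exact categories in which every extension splits in exactly one way, as is typical over $\mathbb{F}_1$. Both results rely on a simple structure for the automorphisms of an extension of $V$ by $U$ which fix both ends. These form the abelian group $\Hom(V,U)$ in the first case and the trivial group in the second.

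In this paper we treat the category of \emph{groups}, where there is no such structure. The sum is the free product, and the extensions are the sequences $U \rightarrowtail U * V \twoheadrightarrow V$. Since $U$ is not the kernel of the second map, these do not form a proto-exact structure. They do define a category with cofibrations, so that $\K$ is given by the $\mathcal{S}_{\bullet}$-construction. In this generality, Waldhausen's comparison of $\K^{\oplus}$ with $\K$ requires passing to a colimit over suspensions \cite[\S 1.8]{waldhausen}, which leaves the category of groups. For free groups, Galatius' theorem \cite{galatius} states that $\K^{\oplus} \simeq QS^0$, where $Q=\Omega^{\infty}\Sigma^{\infty}$; see also \cite{bohmannSzymik}. To our knowledge, $\K$ has not been determined even in that case.

Section \ref{sec:prelim} introduces the relevant automorphism groups and a model for them in terms of graphs. In Section \ref{sec:relative} we compute their homology. Write $F_n$ for the free group of rank $n$ and $\Aut(\Gamma \rel G)$ for the group of automorphisms of $\Gamma$ which fix a subgroup $G$ pointwise. The following is the case of a single group in our first main result.

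\begin{thm}[{Theorem \ref{thm:relative}}]
\label{intro:relative}
For every group $G$, the inclusion $\Aut(F_n) \rightarrow \Aut(G * F_n \rel G)$ induces an isomorphism on $H_d(-;\Z)$ for $n \geq 2d+2$.
\end{thm}

The full statement allows a finite family of groups in place of $G$. For a family of trivial groups it is the stability theorem of Hatcher and Vogtmann \cite{hatcherVogtmann}, and families of trivial and infinite cyclic groups were treated by Hatcher and Wahl \cite{hatcherWahl}. The new idea for general $G$ is to regard $\bigsqcup_n B\Aut(G * F_n \rel G)$ as the value at $BG$ of a functor on spaces which commutes with geometric realizations. The stable homology is then determined by the values on finite sets, where an elementary argument applies.

In Section \ref{sec:KThy} we turn to full automorphism groups and to $K$-theory. Call a finitely generated group \emph{prime} if it is non-trivial, freely indecomposable and not isomorphic to $\Z$. Write $\hAut(Y)$ for the monoid of unbased homotopy self-equivalences of a space $Y$.

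\begin{thm}[{Theorem \ref{thm:decoupling}}]
\label{intro:decoupling}
Let $\Gamma = G_1 * \cdots * G_p * F_n$, with each $G_i$ prime, be the Grushko decomposition of a finitely generated group. Then the natural map
\[
B\Aut(\Gamma) \longrightarrow B\hAut(BG_1 \sqcup \cdots \sqcup BG_p) \times B\Aut(F_n)
\]
induces an isomorphism on $H_d(-;\Z)$ for $n \geq 2d+2$.
\end{thm}

In this range, the last factor has the homology of the infinite symmetric group \cite{galatius}. The theorem is an analogue of the splitting theorem of B\"odigheimer and Tillmann for decorated mapping class groups \cite{bodigheimerTillmann}. Hatcher and Wahl proved homological stability for the groups $\Aut(G^{*n})$ for certain $G$ arising from $3$-manifolds, and conjectured it in general \cite{hatcherWahl}. Collinet, Djament and Griffin proved the conjecture for freely indecomposable $G \not\simeq \Z$ \cite{cdg}; see also Griffin's computations for free products without free part \cite{griffin}. Theorem \ref{intro:decoupling} proves the conjecture, and identifies the stable homology, for every finitely generated $G$ which has $\Z$ as a free factor (Corollary \ref{cor:stability}).

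Our last result is the Group Completion Theorem for groups, together with the computation of both sides.

\begin{thm}[{Theorems \ref{thm:KSum} and \ref{thm:KComparison}}]
\label{intro:K}
Let $\C$ be a full subcategory of finitely generated groups which is closed under free products and free factors and contains $\Z$. Then there are equivalences of infinite loop spaces
\[
\K(\C) \simeq \K^{\oplus}(\C) \simeq Q\Big( S^0 \vee \bigvee_{P} B\hAut(BP)_+ \Big),
\]
where $P$ runs over the isomorphism classes of prime groups in $\C$.
\end{thm}

Thus the $K$-theory of groups has the same form as that of an $\mathbb{F}_1$-linear category, with one summand for each indecomposable object. In particular, free groups and $\mathbb{F}_1$-vector spaces have the same Waldhausen $K$-theory. Without the hypothesis $\Z \in \C$, the Group Completion Theorem can fail (Example \ref{ex:coxeter}).

\section{Free extensions of groupoids}
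\label{sec:prelim}

This section sets up the groups to be studied and their description by graphs.

Homology has integral coefficients, and categories are identified with their classifying spaces. We write $M^{\gp}$ for the group completion of an $E_{\infty}$-space $M$. By \cite{mcduffSegal},
\begin{equation}
\label{eq:localization}
H_*(M^{\gp}) \simeq H_*(M)[\pi_0(M)^{-1}].
\end{equation}
A map of grouplike $E_{\infty}$-spaces is an equivalence if it is an isomorphism on homology.

\subsection{Free extensions}
\label{sec:ext}

Throughout, $\G$ is a non-empty groupoid with finitely many objects. Arrows are composed from left to right. A group is a groupoid with one object, and $\pt$ is the trivial group.

\begin{Def}
A free extension of $\G$ is a groupoid $\Pi \supset \G$, with the same objects, which can be obtained from $\G$ by freely adjoining finitely many arrows. The groupoid of free extensions, and of isomorphisms which restrict to the identity of $\G$, is denoted $\M(\G)$.
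\end{Def}

The adjoined arrows are not part of the data. Amalgamation $\Pi *_{\G} \Pi'$ makes $\M(\G)$ symmetric monoidal. A functor $\G \rightarrow \G'$ induces, by pushout, a symmetric monoidal functor $\M(\G) \rightarrow \M(\G')$. Isomorphic functors induce isomorphic functors, so $\M(\G)$ depends only on the equivalence class of $\G$.

Suppose that $\G$ has $c$ components and that $\Pi$ is connected and obtained by adjoining $m$ arrows. The \emph{rank} of $\Pi$ is $n=m-c+1$. It is well-defined, because the pushout of $\Pi$ along $\G \rightarrow \pt$ is a free group of rank $m$. Let $\M_n(\G) \subset \M(\G)$ consist of the connected free extensions of rank $n$. The adjoined arrows can be chosen to be a tree joining prescribed objects of the $c$ components, together with $n$ loops at one of these objects. Hence $\M_n(\G)$ is connected. We denote the automorphism group of its objects by $A_n(\G)$.

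If $\G = G_0 \sqcup \cdots \sqcup G_s$ is a disjoint union of groups and $\Gamma = G_0 * \cdots * G_s * F_n$, then $A_n(\G)$ is the group of tuples $(\phi, w_1, \dots, w_s) \in \Aut(\Gamma) \times \Gamma^s$ such that
\begin{equation}
\label{eq:tuples}
\phi|_{G_0} = \id,
\qquad
\phi(g) = w_i g w_i^{-1} \quad (g \in G_i, \; 1 \leq i \leq s).
\end{equation}
The element $w_i$ records the image of the adjoined arrow from $0$ to $i$. In particular, $A_n(G) = \Aut(G * F_n \rel G)$ and $A_n(\pt) = \Aut(F_n)$.

Fix an object $x$ of $\G$. We use the following four functors.
\begin{enumerate}[label=(\roman*)]
\item The functor $\sigma: \M_n(\G) \rightarrow \M_{n+1}(\G)$ freely adjoins a loop at $x$.
\item The functor $\iota: \M_n(\pt) \rightarrow \M_n(\G)$ attaches a free group to a fixed $T \in \M_0(\G)$ at $x$. Up to isomorphism, $\iota$ depends on neither $T$ nor $x$.
\item The functor $\kappa: \M(\G) \rightarrow \M(\pt)$ is pushout along $\G \rightarrow \pt$.
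\item The functor $\omega: \M_n(\G) \rightarrow \M_n(\G \sqcup \pt)$ adjoins an arrow from $x$ to the new object.
\end{enumerate}
We have $\sigma \iota \simeq \iota \sigma$ and $\kappa \iota \simeq \sigma^{c-1}$. The functor $\omega$ has a left inverse, given by passing to the full subgroupoid on the objects of $\G$.

\subsection{Graphs}
\label{sec:graphs}

A \emph{pointed graph} is a finite connected graph $X$ with a base vertex $*$, such that all other vertices have valence at least three. Loops and multiple edges are allowed. A morphism $X \rightarrow X'$ collapses each tree of a subforest of $X$ to a vertex and then applies a pointed isomorphism, which may reverse loops. Pointed graphs form a category $\Gr$, which is symmetric monoidal under wedge sum.

A \emph{leg} of $X$ is a half-edge at $*$. Let $L(X)$ be the set of legs. Given a morphism $X \rightarrow X'$, a leg $h$ of $X'$ is a half-edge of $X$ at some vertex $v$ of the collapsed tree containing $*$. Send $h$ to itself if $v=*$, and otherwise to the first half-edge of the path from $*$ to $v$ in this tree. This makes $L$ a contravariant functor to finite sets, with $L(X \vee X') = L(X) \sqcup L(X')$.

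Let $\Gr(\G)$ be the Grothendieck construction of the functor $X \mapsto \G^{L(X)}$ from $\Gr$ to groupoids. An object is a pair $(X,f)$, where $f$ assigns an object of $\G$ to each leg. Let $X_f$ be the graph obtained by deleting $*$ and attaching each leg $h$ to $f(h)$. All objects of $\G$ count as vertices of $X_f$, and we call them \emph{marked}. Freely adjoin to $\G$ the unmarked vertices and the edges of $X_f$, and let $\Pi(X,f)$ be the full subgroupoid on the marked vertices. It is a free extension of $\G$, with one free arrow for each edge outside a spanning tree of $X$. Collapses induce isomorphisms of these groupoids. A family of arrows $g_h: f(h) \rightarrow f'(h)$ induces the isomorphism which replaces the leg $h$ by $g_h h$. We obtain a symmetric monoidal functor
\begin{equation}
\label{eq:graphModel}
\Gr(\G) \longrightarrow \M(\G),
\end{equation}
natural in $\G$. Its homotopy fibre over $\Pi$ is the category $\cO(\Pi)$ of triples $(X,f,\theta)$, where $\theta: \Pi(X,f) \rightarrow \Pi$ is an isomorphism in $\M(\G)$.

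We need the contractibility of the spine of the Outer space of a free product, which generalizes the theorem of Culler and Vogtmann \cite{cullerVogtmann}.

\begin{Thm}[{Guirardel--Levitt \cite{guirardelLevitt}}]
\label{thm:GL}
Let $\Gamma = G_0 * \cdots * G_s * F_n$ with each $G_i$ prime. Consider the minimal simplicial $\Gamma$-trees with trivial edge stabilizers, whose non-trivial vertex stabilizers are the conjugates of the $G_i$, and in which vertices with trivial stabilizer have valence at least three. The poset of isomorphism classes of such trees, ordered by equivariant collapse, is contractible.
\end{Thm}

\begin{Prop}
\label{prop:graphModel}
For every $\G$, the functor \eqref{eq:graphModel} is a homotopy equivalence. Equivalently, all the categories $\cO(\Pi)$ are contractible.
\end{Prop}

\begin{proof}
Both sides are invariant under equivalences, so let $\G = G_0 \sqcup \cdots \sqcup G_s$. Both sides commute with filtered unions in the $G_i$. For $\M(\G)$ this holds because an isomorphism and its inverse are determined by the images of finitely many arrows. We may therefore assume that the $G_i$ are finitely generated. Now $G_i$ is a retract of $G_i \times \Z^2$, which is prime because it is non-cyclic with non-trivial centre. Retracts of homotopy equivalences are homotopy equivalences, so we may assume that each $G_i$ is prime. Finally, $\cO(\Pi)$ is the product of the corresponding categories for the components of $\Pi$, so let $\Pi$ be connected. Its vertex group at $0$ is then a group $\Gamma$ as in Theorem \ref{thm:GL}.

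An object $(X,f,\theta)$ presents $\Gamma$ as the fundamental group of a graph of groups on $X_f$, with the group $G_i$ at the marked vertex $i$ and all other groups trivial. Its Bass--Serre tree \cite{serre} is as in Theorem \ref{thm:GL}, and every such tree arises in this way. Morphisms of $\cO(\Pi)$ correspond bijectively to equivariant collapses of these trees. Indeed, such a collapse is described by the induced collapse of quotient graphs, in which each collapsed tree has at most one marked vertex, together with one element of $G_i$ for each leg at $i$, which compares the chosen lifts of that leg.

There is at most one equivariant collapse between two of these trees. It must match the unique fixed vertices of the conjugates of $G_0$, and the convex hull of these vertices is the whole tree by minimality. Hence $\cO(\Pi)$ is equivalent to the poset of Theorem \ref{thm:GL}.
\end{proof}

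A related homotopy colimit over graphs is used for moduli spaces of reducible $3$-manifolds in \cite{bbs}. For free products without free part, functoriality of such models in the factors is used in \cite{cdg} and \cite{griffin}.

\begin{ex}
\label{ex:rankOne}
There are two pointed graphs with first Betti number one: a loop at $*$, and a loop joined to $*$ by an edge. The second collapses onto the first. Proposition \ref{prop:graphModel} gives $BA_1(G) \simeq (BG \times BG)_{h\Sigma_2}$. This reflects the fact that the automorphisms of $G * \langle t \rangle$ which fix $G$ are given by $t \mapsto g t^{\pm 1} g'$.
\end{ex}

\section{Homology of relative automorphism groups}
\label{sec:relative}

The goal of this section is the following result.

\begin{Thm}
\label{thm:relative}
Let $\G$ be a non-empty groupoid with finitely many objects.
\begin{enumerate}[label=(\roman*)]
\item The map $\sigma_*: H_d(A_n(\G)) \rightarrow H_d(A_{n+1}(\G))$ is surjective for $n \geq 2d+1$ and bijective for $n \geq 2d+2$.
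\item The map $\iota_*: H_d(\Aut(F_n)) \rightarrow H_d(A_n(\G))$ is bijective for $n \geq 2d+2$.
\end{enumerate}
\end{Thm}

We first compute the stable homology when $\G$ is a group. We then construct two highly acyclic complexes on which $A_n(\G)$ acts, and use them to prove the theorem.

\subsection{The stable homology}
\label{sec:stable}

For a space $Y$, set
\[
\N(Y) = \hocolim_{X \in \Gr} Y^{L(X)}.
\]
The functor $X \mapsto Y^{L(X)}$ is symmetric monoidal, so $\N(Y)$ is an $E_{\infty}$-space, naturally in $Y$. Since $\N(B\G)$ is the classifying space of $\Gr(\G)$, Proposition \ref{prop:graphModel} gives a natural equivalence of $E_{\infty}$-spaces $\N(B\G) \simeq \M(\G)$.

\begin{Prop}
\label{prop:constant}
For every non-empty space $Y$, the map $\N(Y)^{\gp} \rightarrow \N(\pt)^{\gp}$ is an equivalence.
\end{Prop}

\begin{proof}
First let $Y=S$ be a finite set, regarded as a groupoid with only identity arrows. The map in question is induced by $\kappa: \M(S) \rightarrow \M(\pt)$. A point of $S$ gives a symmetric monoidal functor $\lambda: \M(\pt) \rightarrow \M(S)$ with $\kappa \lambda \simeq \id$. Let $T \in \M_0(S)$ be the groupoid with exactly one arrow between any two objects. The groupoid $\Pi *_S T$ is the pushout of $\Pi$ along the inclusion $S \rightarrow T$. This inclusion is isomorphic to a constant functor. Hence there is an isomorphism
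\[
\Pi *_S T \simeq \lambda\kappa(\Pi) *_S T,
\]
natural in $\Pi \in \M(S)$. It follows that $[T] \cdot z = [T] \cdot (\lambda \kappa)_* z$ for all $z$ in the ring $H_*(\M(S))$. By \eqref{eq:localization}, $\lambda\kappa$ induces the identity of $H_*(\M(S)^{\gp})$. Thus $\kappa^{\gp}$ is an equivalence.

Each $L(X)$ is finite, so $\N$ commutes with filtered homotopy colimits and geometric realizations. The same holds for $\N(-)^{\gp}$. Indeed, group completion is a left adjoint, and these colimits are computed on underlying spaces both for $E_{\infty}$-spaces and for grouplike ones. The proposition therefore holds for all non-empty sets, and then for realizations of simplicial sets which are non-empty in each degree. Every non-empty space is weakly equivalent to such a realization.
\end{proof}

\begin{Cor}
\label{cor:stable}
For every group $G$, the functor $\iota$ induces an isomorphism
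\[
\colim_n H_*(\Aut(F_n)) \longrightarrow \colim_n H_*(A_n(G)).
\]
\end{Cor}

\begin{proof}
We have $\M(G) = \bigsqcup_n \M_n(G)$, and multiplication by the generator of $\pi_0 \M(G)$ is $\sigma$. By \eqref{eq:localization} and Proposition \ref{prop:constant} for $Y=BG$, the functor $\kappa$ induces an isomorphism between the two colimits. Since $\kappa \iota \simeq \id$, so does $\iota$.
\end{proof}

\subsection{Cut systems}
\label{sec:cut}

The first complex is an algebraic version of Hatcher's complex of sphere systems with connected complement \cite{hatcher}.

Let $\G[l]$ be the disjoint union of $\G$ and $2l$ copies of $\pt$, labelled $a_1, b_1, \dots, a_l, b_l$. For $1 \leq j \leq l$, define
\[
\gamma_j: \M_m(\G[l]) \longrightarrow \M_{m+1}(\G[l-1])
\]
as follows: freely adjoin an arrow $e_j: a_j \rightarrow b_j$, pass to the full subgroupoid on the objects other than $a_j$ and $b_j$, and renumber. These functors satisfy the identities for face maps up to canonical isomorphism. Write $\gamma: \M_{n-l}(\G[l]) \rightarrow \M_n(\G)$ for the functor which glues all $l$ pairs. For $l=1$ we have
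\begin{equation}
\label{eq:sigmaFactor}
\sigma \simeq \gamma \omega^2.
\end{equation}

\begin{Def}
A cut system of length $l$ on $\Pi \in \M_n(\G)$ is an isomorphism class of pairs $\xi=(\Pi', \theta)$, where $\Pi' \in \M_{n-l}(\G[l])$ and $\theta: \gamma(\Pi') \rightarrow \Pi$ is an isomorphism in $\M(\G)$.
\end{Def}

Let $\Pi_{\xi} \subset \Pi$ be the image of the full subgroupoid of $\Pi'$ on the objects of $\G$. It lies in $\M_{n-l}(\G)$. Choose arrows $p_j$ and $q_j$ in $\Pi'$ from objects of $\G$ to $a_j$ and $b_j$, respectively. Then $\Pi$ is obtained from $\Pi_{\xi}$ by freely adjoining the arrows
\begin{equation}
\label{eq:dualArrows}
u_j = \theta(p_j e_j q_j^{-1}), \qquad 1 \leq j \leq l.
\end{equation}

The pair $(\Pi',\theta)$ has no non-trivial automorphisms. Indeed, an automorphism is the identity on $\Pi_{\xi}$, and it sends $p_j$ and $q_j$ to $w p_j$ and $w' q_j$ for some $w,w'$ in $\Pi_{\xi}$. The equation $w u_j w'^{-1} = u_j$ forces $w$ and $w'$ to be identities. It follows that the action groupoid of $A_n(\G)=\Aut(\Pi)$ on the set of cut systems of length $l$ is equivalent to $\M_{n-l}(\G[l])$.

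The functors $\gamma_j$ make the cut systems into an augmented semi-simplicial set. Let $\Cut(\Pi)$ be its augmented chain complex, \emph{graded by length}, so that $\Cut_0(\Pi)=\Z$.

\begin{Prop}
\label{prop:cut}
For $\Pi \in \M_n(\G)$, we have $H_l(\Cut(\Pi))=0$ for $l<n$.
\end{Prop}

\begin{proof}
We may assume that $\G$ is a disjoint union of groups. For $(X,f,\theta) \in \cO(\Pi)$, the graph $X_f$ is then connected with first Betti number $n$. Let $J_l(X_f)$ be the set of $l$-tuples of distinct edges of $X_f$, each with an orientation, whose simultaneous removal leaves $X_f$ connected. These are the ordered independent sets of a matroid of rank $n$, namely the cographic matroid of $X_f$ with each element replaced by two parallel copies. The independence complex of this matroid is Cohen--Macaulay of dimension $n-1$ \cite{bjorner}. Hence the semi-simplicial set $J(X_f)$ of its ordered simplices is $(n-2)$-connected \cite[Proposition 2.14]{rww}.

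Taking preimages of edges makes $J_l$ a contravariant functor on $\cO(\Pi)$. Let $\cO_l$ be its category of elements. Its objects carry a tuple of distinguished edges, which morphisms must preserve. The realization of the semi-simplicial space $(\cO_l)_{l \geq 1}$ is the homotopy colimit of the spaces $|J(X_f)|$ over $\cO(\Pi)^{\mathrm{op}}$. Its projection to $\cO(\Pi)$ is therefore $(n-1)$-connected. By Proposition \ref{prop:graphModel}, this realization is $(n-2)$-connected.

Cut the distinguished edges at their midpoints, and label the new ends by $a_j$ and $b_j$ according to the orientations. This defines a functor from $\cO_l$ to the set of cut systems of length $l$, compatible with faces. It remains to show that its fibre over $\xi=(\Pi',\theta)$ is contractible.

This fibre is equivalent to the full subcategory $\mathcal{U} \subset \cO(\Pi')$ of graphs in which all $a_j$ and $b_j$ have valence one. To see this, note that a morphism of $\mathcal{U}$ cannot collapse the edge at one of these vertices, since that would raise its valence. Given an object $X$ of $\cO(\Pi')$, form $X^+ \in \mathcal{U}$ as follows. Whenever some $a_j$ or $b_j$ has valence at least two, attach a new edge there and move the label to its free end. The old vertex becomes unmarked, of valence at least three. A collapse $X \rightarrow X'$ induces a collapse $X^+ \rightarrow (X')^+$. It uses the same forest, with the edges at the univalent $a_j$ and $b_j$ of $X$ left out. Collapsing the new edges is a natural transformation $X^+ \rightarrow X$, which is the identity on $\mathcal{U}$. Hence $\mathcal{U}$ is homotopy equivalent to $\cO(\Pi')$, which is contractible by Proposition \ref{prop:graphModel} applied to $\G[l]$.
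\end{proof}

\subsection{Arc systems}
\label{sec:arc}

The second complex is a groupoid version of the complex of partial bases of a free group \cite{dayPutman}, \cite{sadofschi}. We deduce its acyclicity from Proposition \ref{prop:cut} by exhibiting it as a direct summand of a double complex.

Fix objects $x$ and $y$ in distinct components of $\G$. Let $\G\langle k \rangle$ be obtained from $\G$ by freely adjoining $k$ arrows from $x$ to $y$.

\begin{Def}
An arc system of length $k$ in $\Pi \in \M_n(\G)$ is a tuple $v=(v_1, \dots, v_k)$ of arrows $x \rightarrow y$ such that the induced functor $\G\langle k \rangle \rightarrow \Pi$ exhibits $\Pi$ as a free extension of $\G\langle k \rangle$.
\end{Def}

For $k \geq 1$, the rank of this extension is $n+1-k$. The action groupoid of $A_n(\G)$ on the arc systems of length $k$ is thus equivalent to $\M_{n+1-k}(\G\langle k \rangle)$. Omitting entries makes the arc systems into an augmented semi-simplicial set. Let $\Arc(\Pi)$ be its augmented chain complex, again graded by length.

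\begin{Prop}
\label{prop:arc}
For $\Pi \in \M_n(\G)$, we have $H_k(\Arc(\Pi))=0$ for $k<n$.
\end{Prop}

\begin{proof}
Let $D_{l,k}$ be the free abelian group on the pairs $(\xi,v)$, where $\xi$ is a cut system of length $l$ on $\Pi$ and $v$ is an arc system of length $k$ in $\Pi_{\xi}$. If $\xi'$ is a face of $\xi$, then $\Pi_{\xi'}$ is a free extension of $\Pi_{\xi}$, so $v$ is also an arc system in $\Pi_{\xi'}$. We therefore obtain a bounded double complex. Let $D$ be its total complex, with differential $\partial_{\Cut} + (-1)^l \partial_{\Arc}$.

Fix an arc system $v$ of length $k$ in $\Pi$. The cut systems $\xi$ for which $v$ is an arc system in $\Pi_{\xi}$ are precisely the cut systems on $\Pi$ regarded as a free extension of $\G\langle k \rangle$. This extension has rank at least $n-k$. By Proposition \ref{prop:cut}, the complex $D_{*,k}$ has no homology in degrees $l<n-k$. Hence $H_i(D)=0$ for $i<n$.

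Now fix a cut system $\xi$ of length $l$, and choose arrows $u_1, \dots, u_l$ from $x$ to $y$ as in \eqref{eq:dualArrows}. For $I \subset \{1, \dots, l\}$, let $\xi_I$ be the face of $\xi$ obtained by gluing the pairs indexed by $I$. Then $\Pi_{\xi_I}$ is obtained from $\Pi_{\xi}$ by freely adjoining the tuple $u_I=(u_j)_{j \in I}$. Thus, for each arc system $v$ in $\Pi_{\xi}$, the concatenation $u_I v$ is an arc system in $\Pi_{\xi_I}$. Set
\[
\Phi_{\xi}(v) = \sum_{I \subset \{1, \dots, l\}} \pm (\xi_I, u_I v) \in D,
\]
with signs defined as follows. Treat arrows as non-commuting symbols of degree one, and introduce further symbols $s_1, \dots, s_l$ of degree one which anticommute with the arrows. Expand the product
\[
(s_1-u_1) \cdots (s_l-u_l) \, v_1 \cdots v_k,
\]
move the $s_j$ to the left, and read $\prod_{j \notin I} s_j$ as $\xi_I$. In this notation, the differential of $D$ is the derivation which sends every symbol to $1$. It annihilates each $s_j-u_j$, so that $\partial \Phi_{\xi}(v) = (-1)^l \Phi_{\xi}(\partial v)$.

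The maps $\Phi_{\xi}$ therefore assemble to a chain map
\[
\bigoplus_{l \geq 0} \; \bigoplus_{\xi \text{ of length } l} \Arc(\Pi_{\xi})[l] \longrightarrow D.
\]
Since $\Phi_{\xi}(v)$ is $(\xi,v)$ plus terms with shorter cut systems, this map is an isomorphism. The summand for $l=0$ is $\Arc(\Pi)$.
\end{proof}

\subsection{The stable range}
\label{sec:range}

Let $C$ be either $\Cut(\Pi)$ or $\Arc(\Pi)$, for $\Pi \in \M_n(\G)$. By Propositions \ref{prop:cut} and \ref{prop:arc}, the hyperhomology spectral sequence $E^1_{k,q} = H_q(A_n(\G); C_k)$ satisfies
\begin{equation}
\label{eq:abutment}
E^{\infty}_{k,q}=0 \qquad \text{for } k+q<n.
\end{equation}
We have $E^1_{0,q}=H_q(\M_n(\G))$. For $k \geq 1$, Shapiro's lemma gives $E^1_{k,q} = H_q(\M_{m_k}(\G_k))$, where
\[
(\G_k, m_k)=
\begin{cases}
(\G[k],\; n-k) & \text{for cut systems,} \\
(\G\langle k \rangle,\; n+1-k) & \text{for arc systems.}
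\end{cases}
\]
The differential $d^1$ is the alternating sum of the maps induced by the $k$ face functors. Playing two spectral sequences against each other in the way that follows is modelled on \cite{hatcherVogtmann} and \cite{hatcherWahl}.

\begin{Lem}
\label{lem:rows}
Assume that Theorem \ref{thm:relative} holds in degree $q$ for all groupoids. In both spectral sequences, $E^2_{k,q}=0$ whenever $k \geq 1$ and $m_k \geq 2q+2$.
\end{Lem}

\begin{proof}
Put $H = \colim_m H_q(\Aut(F_m))$. Let $\epsilon_k: E^1_{k,q} \rightarrow H$ be induced by the augmentation to $\M_n(\G)$, followed by $\kappa$ and stabilization. These maps commute with all faces. They thus form a chain map to the complex with $H$ in each degree $k \geq 0$, whose differential is the identity for odd $k$ and zero for even $k$. That complex is exact.

The composite $\epsilon_k \iota_*$ is the stabilization map $H_q(\Aut(F_{m_k})) \rightarrow H$. By assumption, $\epsilon_k$ is therefore bijective. Since $m_{k+1} \geq 2q+1$, the map $\epsilon_{k+1}$ is surjective. Given a cycle $z \in E^1_{k,q}$, we can thus find $z' \in E^1_{k+1,q}$ with $\epsilon_k(z-d^1z')=0$, and then $z=d^1z'$.
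\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
We argue by induction on $d$, for all $\G$ at once. The case $d=0$ holds because each $\M_n(\G)$ is connected. Let $d \geq 1$.

\emph{Step 1. If $x$ and $y$ lie in distinct components of $\G$ and $n \geq 2d+1$, then the forgetful functor $\M_n(\G\langle 1 \rangle) \rightarrow \M_n(\G)$ is surjective on $H_d$.}

This map is $d^1: E^1_{1,d} \rightarrow E^1_{0,d}$ for arc systems. The higher differentials into position $(0,d)$ start at positions with $k+q=d+1$ and $q \leq d-1$. There $m_k = n-d+q \geq 2q+2$, so they vanish by Lemma \ref{lem:rows}. The claim follows from \eqref{eq:abutment}.

Apply this to $\G \sqcup \pt$, with $y$ the new object. The groupoid $(\G \sqcup \pt)\langle 1 \rangle$ is equivalent to $\G$, and the forgetful functor becomes $\omega$. Since $\omega$ has a left inverse, we conclude that, for every $\G$,
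\begin{equation}
\label{eq:omegaIso}
\omega_*: H_d(\M_n(\G)) \xrightarrow{\;\sim\;} H_d(\M_n(\G \sqcup \pt)) \qquad \text{for } n \geq 2d+1.
\end{equation}

\emph{Step 2. The functor $\gamma: \M_{n-1}(\G[1]) \rightarrow \M_n(\G)$ is surjective on $H_d$ for $n \geq 2d+2$, and injective on $H_d$ for $n \geq 2d+3$.}

This map is $d^1: E^1_{1,d} \rightarrow E^1_{0,d}$ for cut systems. If $n \geq 2d+2$, $k+q=d+1$ and $q \leq d-1$, then $m_k=n-d-1+q \geq 2q+2$. Surjectivity follows as in Step 1.

If $n \geq 2d+3$, then Lemma \ref{lem:rows} also gives $E^2_{k,q}=0$ for $k+q=d+2$ and $q \leq d-1$. Hence $E^2_{1,d}=E^{\infty}_{1,d}=0$. It remains to see that $d^1: E^1_{2,d} \rightarrow E^1_{1,d}$ is zero. By \eqref{eq:omegaIso}, the functor $\omega^4: \M_{n-2}(\G) \rightarrow \M_{n-2}(\G[2])$ is surjective on $H_d$. Both $\gamma_1 \omega^4$ and $\gamma_2 \omega^4$ are isomorphic to $\omega^2 \sigma$. The two faces therefore agree on $E^1_{2,d}$, as required.

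\emph{Step 3. Conclusion.} Part (i) follows from \eqref{eq:sigmaFactor}, \eqref{eq:omegaIso} and Step 2. For part (ii), let $n \geq 2d+2$. If $\G$ is connected, then it is equivalent to a group, and the claim follows from part (i) and Corollary \ref{cor:stable}. In general, join the $c$ components of $\G$ by $c-1$ free arrows to obtain a connected groupoid $\G'$. The functor $\iota$ factors as $\M_n(\pt) \xrightarrow{\iota} \M_n(\G') \rightarrow \M_n(\G)$. It is surjective on $H_d$ by the connected case and Step 1. It is injective on $H_d$ because $\kappa \iota \simeq \sigma^{c-1}$ is, by part (i).
\end{proof}

\section{Algebraic $K$-theory of groups}
\label{sec:KThy}

In this section we apply Theorem \ref{thm:relative} to automorphism groups of free products. We then compute the direct sum $K$-theory of groups and compare it with the $\mathcal{S}_{\bullet}$-construction.

\subsection{Automorphisms of free products}
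\label{sec:freeProd}

By the theorems of Grushko and Kurosh, a finitely generated group can be written as $V = G_1 * \cdots * G_p * F_n$ with each $G_i$ prime. The integer $n$, called the \emph{free rank} of $V$, and the conjugacy classes of the subgroups $G_i$ are unique.

Let $\mathbf{P}(V)$ be the groupoid whose objects are the prime free factors of $V$ and whose arrows $H \rightarrow H'$ are the elements of $V$ which conjugate $H$ to $H'$. A non-trivial free factor is its own normalizer, so the inclusion $G_1 \sqcup \cdots \sqcup G_p \rightarrow \mathbf{P}(V)$ is an equivalence. Write $Y_V$ for the classifying space of $\mathbf{P}(V)$. Let $F(V) \simeq F_n$ be the quotient of $V$ by the subgroup generated by all prime free factors. The group $\Aut(V)$ acts on both $Y_V$ and $F(V)$.

\begin{Thm}
\label{thm:decoupling}
Let $U$ and $V$ be finitely generated groups, and let $n$ be the free rank of $V$. Both of the maps
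\[
B\Aut(U * V \rel U) \longrightarrow B\Aut(V) \longrightarrow B\hAut(Y_V) \times B\Aut(F_n)
\]
induce isomorphisms on $H_d$ for $n \geq 2d+2$.
\end{Thm}

\begin{Lem}
\label{lem:fibre}
The map $B\Aut(U * V \rel U) \rightarrow B\hAut(Y_V)$ has homotopy fibre $BA_n(U \sqcup G_1 \sqcup \cdots \sqcup G_p)$.
\end{Lem}

\begin{proof}
Put $\Gamma=U*V$ and $E=\Aut(\Gamma \rel U)$. Let $\mathbf{P} \subset \mathbf{P}(\Gamma)$ be the full subgroupoid of prime free factors which are not conjugate into $U$. These are the conjugates of the $G_i$. The group $E$ acts on $\mathbf{P}$, and the quotient map $\Gamma \rightarrow V$ induces an equivariant equivalence $\mathbf{P} \rightarrow \mathbf{P}(V)$. We may therefore identify $\hAut(Y_V)$ with the monoidal groupoid of self-equivalences of $\mathbf{P}$ and their natural isomorphisms.

The map $E \rightarrow \pi_0 \hAut(Y_V)$ is surjective, because automorphisms of the $G_i$ and permutations of isomorphic factors extend to elements of $E$. The homotopy fibre is thus the classifying space of the group of pairs $(\phi, \eta)$, where $\phi \in E$ and $\eta$ is a natural isomorphism between $\phi_*: \mathbf{P} \rightarrow \mathbf{P}$ and the identity. To give $\eta$ is to give its restriction to the equivalent subgroupoid $G_1 \sqcup \cdots \sqcup G_p$. This restriction is a tuple of elements $w_i \in \Gamma$ such that $\phi(g) = w_i g w_i^{-1}$ for all $g \in G_i$. We recover the group described by \eqref{eq:tuples}, with $G_0=U$.
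\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decoupling}]
The second map is the case $U=1$ of the composite, so it suffices to treat the composite. This is a map of spaces over $B\hAut(Y_V)$. By Lemma \ref{lem:fibre}, the map on homotopy fibres is induced by a homomorphism
\[
\rho: A_n(U \sqcup G_1 \sqcup \cdots \sqcup G_p) \longrightarrow \Aut(F_n)
\]
with $\rho \iota = \id$. Hence $\rho$ is surjective on homology in all degrees. By Theorem \ref{thm:relative}, it is bijective in degrees at most $d$. The relative homology of $\rho$ therefore vanishes in degrees at most $d+1$. By the relative Serre spectral sequence, so does the relative homology of the map of total spaces.
\end{proof}

\begin{ex}
\label{ex:oneFactor}
For a prime group $P$, the space $B\hAut(BP)$ has fundamental group $\Out(P)$, second homotopy group the centre of $P$, and no higher homotopy groups. Let $n \geq 2d+2$. If $P$ has trivial centre, then Theorem \ref{thm:decoupling} and \cite{galatius} give
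\[
H_d(\Aut(P * F_n)) \simeq H_d(\Out(P) \times \Sigma_{\infty}).
\]
For $P=\Z/2$, they give $H_d(\Aut(\Z/2 * F_n)) \simeq H_d(K(\Z/2,2) \times B\Sigma_{\infty})$.
\end{ex}

For general $V$, let $m_P$ be the number of factors $G_i$ which are isomorphic to $P$. Then
\begin{equation}
\label{eq:wreath}
B\hAut(Y_V) \simeq \prod_P \big( B\hAut(BP)^{m_P} \big)_{h\Sigma_{m_P}}.
\end{equation}

\begin{Cor}
\label{cor:stability}
Let $H$ and $G$ be finitely generated groups, and assume that $\Z$ is a free factor of $G$. Then the inclusion $\Aut(H * G^{*n}) \rightarrow \Aut(H * G^{*(n+1)})$ induces an isomorphism on $H_d$ for $n \geq 2d+2$.
\end{Cor}

\begin{proof}
Both free products have free rank at least $n$. By Theorem \ref{thm:decoupling} and the K\"unneth theorem, it suffices to prove stability in degrees at most $d$ for the free part and for each factor in \eqref{eq:wreath}. The free part is covered by Theorem \ref{thm:relative}(i). Each multiplicity $m_P$ either does not change or is at least $n$. For a connected space $Z$, the map $(Z^m)_{h\Sigma_m} \rightarrow (Z^{m+1})_{h\Sigma_{m+1}}$ is an isomorphism on $H_d$ for $m \geq 2d+2$. For aspherical $Z$, this is homological stability for wreath products \cite[Proposition 1.6]{hatcherWahl}, and the general case follows by the Kan--Thurston theorem \cite{kanThurston}.
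\end{proof}

\subsection{Direct sum $K$-theory}
\label{sec:KSum}

Let $\C$ be a full subcategory of finitely generated groups which is closed under isomorphisms, free products and free factors. Its maximal groupoid $i\C$ is symmetric monoidal under free product, and $\K^{\oplus}(\C) = (i\C)^{\gp}$.

\begin{Thm}
\label{thm:KSum}
If $\Z \in \C$, then there is an equivalence of infinite loop spaces
\[
\K^{\oplus}(\C) \simeq Q\Big( S^0 \vee \bigvee_{P} B\hAut(BP)_+ \Big),
\]
where $P$ runs over the isomorphism classes of prime groups in $\C$.
\end{Thm}

\begin{Lem}
\label{lem:criterion}
Let $f: M \rightarrow M'$ be a map of $E_{\infty}$-spaces which is bijective on $\pi_0$, and let $z \in \pi_0(M)$. Suppose that for all $a \in \pi_0(M)$ and $d \geq 0$, the map $f$ induces an isomorphism on $H_d$ of the component $a+nz$ once $n$ is large enough. Then $f^{\gp}$ is an equivalence.
\end{Lem}

\begin{proof}
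The hypothesis implies that $f_*$ is an isomorphism on homology after inverting $z$. Now apply \eqref{eq:localization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KSum}]
Let $\mathcal{Y}$ be the $\infty$-groupoid of spaces which are equivalent to finite disjoint unions of spaces $BP$, with $P \in \C$ prime. It is an $E_{\infty}$-space under disjoint union. By \eqref{eq:wreath}, it is the free $E_{\infty}$-space on $\bigsqcup_P B\hAut(BP)$. The Barratt--Priddy--Quillen theorem \cite{segal} gives $\mathcal{Y}^{\gp} \simeq Q(\bigvee_P B\hAut(BP)_+)$.

The natural functors $\mathbf{P}(V) \sqcup \mathbf{P}(V') \rightarrow \mathbf{P}(V * V')$ are equivalences, and the natural maps $F(V) * F(V') \rightarrow F(V * V')$ are isomorphisms. Both are compatible with associativity and symmetry. Hence $V \mapsto (F(V), Y_V)$ defines a map of $E_{\infty}$-spaces
\[
i\C \longrightarrow \M(\pt) \times \mathcal{Y}.
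\]
It is bijective on $\pi_0$ by the existence and uniqueness of Grushko decompositions. By Theorem \ref{thm:decoupling}, it satisfies the hypothesis of Lemma \ref{lem:criterion} with $z=[\Z]$. Thus $\K^{\oplus}(\C) \simeq \M(\pt)^{\gp} \times \mathcal{Y}^{\gp}$. Finally, Galatius' theorem \cite{galatius} states that $\bigsqcup_n B\Sigma_n \rightarrow \bigsqcup_n B\Aut(F_n) = \M(\pt)$ is an equivalence after group completion, so that $\M(\pt)^{\gp} \simeq QS^0$.
\end{proof}

\subsection{A Group Completion Theorem for groups}
\label{sec:KComparison}

Call a homomorphism in $\C$ a cofibration if it is an isomorphism onto a free factor. The pushout of $U \rightarrowtail U * V$ along any homomorphism $U \rightarrow U'$ is $U' \rightarrowtail U' * V$. Hence $\C$ is a category with cofibrations in the sense of \cite{waldhausen}. Taking isomorphisms as weak equivalences, its $K$-theory space is
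\[
\K(\C) = \Omega \, | i\mathcal{S}_{\bullet}\C |.
\]
The groupoid $i\mathcal{S}_k\C$ is equivalent to that of chains $\Gamma_1 \rightarrowtail \cdots \rightarrowtail \Gamma_k$. Free product makes $i\mathcal{S}_{\bullet}\C$ a simplicial $E_{\infty}$-space. The canonical map $i\C \rightarrow \K(\C)$ therefore extends to a map of infinite loop spaces $\K^{\oplus}(\C) \rightarrow \K(\C)$.

\begin{Thm}
\label{thm:KComparison}
If $\Z \in \C$, then the map $\K^{\oplus}(\C) \rightarrow \K(\C)$ is an equivalence.
\end{Thm}

\begin{Lem}
\label{lem:additivity}
If $\Z \in \C$, then the functor $i\mathcal{S}_k\C \rightarrow (i\C)^k$ which sends a chain to its successive quotients is an equivalence after group completion.
\end{Lem}

\begin{proof}
By induction on $k$, it suffices to consider the functor
\[
f: i\mathcal{S}_k\C \longrightarrow i\mathcal{S}_{k-1}\C \times i\C
\]
which sends $\Gamma_{\bullet}$ to the truncated chain $\Gamma_{<k}$ and the quotient $V$ of $\Gamma_k$ by the normal closure of $U=\Gamma_{k-1}$. Since $\Gamma_k \simeq U * V$ under $U$, the functor $f$ is bijective on $\pi_0$. On the component of $\Gamma_{\bullet}$, it is a map of spaces over $B\Aut(\Gamma_{<k})$. The restriction $\Aut(\Gamma_{\bullet}) \rightarrow \Aut(\Gamma_{<k})$ is surjective, so the map on homotopy fibres is
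\[
B\Aut(U * V \rel U) \longrightarrow B\Aut(V).
\]
By Theorem \ref{thm:decoupling} and the Serre spectral sequence, $f$ is an isomorphism on $H_d$ of this component once the free rank of $V$ is large. Apply Lemma \ref{lem:criterion}, with $z$ the class of the chain $1 \rightarrowtail \cdots \rightarrowtail 1 \rightarrowtail \Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KComparison}]
The $E_{\infty}$-space $|i\mathcal{S}_{\bullet}\C|$ is connected, hence grouplike. Since group completion commutes with geometric realization, the map
\[
|i\mathcal{S}_{\bullet}\C| \longrightarrow |(i\mathcal{S}_{\bullet}\C)^{\gp}|
\]
is an equivalence. By Lemma \ref{lem:additivity}, the simplicial space $(i\mathcal{S}_{\bullet}\C)^{\gp}$ satisfies the Segal condition. Its space of vertices is contractible, and its space of edges $\K^{\oplus}(\C)$ is grouplike. By \cite[Proposition 1.5]{segal}, the map $\K^{\oplus}(\C) \rightarrow \Omega |(i\mathcal{S}_{\bullet}\C)^{\gp}|$ is an equivalence.
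\end{proof}

\begin{ex}
\label{ex:values}
If $\C$ consists of the free groups of finite rank, then $\K(\C) \simeq QS^0$. For any $\C$ which contains $\Z$, we obtain
\[
K_1(\C) \simeq \Z/2 \oplus \bigoplus_P \big( \Z/2 \oplus \Out(P)^{\mathrm{ab}} \big)
\]
and
\[
K_i(\C) \otimes \mathbb{Q} \simeq \bigoplus_P H_i(B\hAut(BP);\mathbb{Q}), \qquad i \geq 1.
\]
A prime group $P$ with trivial centre contributes the factor $Q(B\Out(P)_+)$. By \cite{elyMonoid}, this is the $K$-theory space of the $\mathbb{F}_1$-algebra $\Out(P) \cup \{0\}$.
\end{ex}

\begin{ex}
\label{ex:coxeter}
Theorem \ref{thm:KComparison} fails if $\C$ consists of the groups $W_m = \langle x_1, \dots, x_m \mid x_i^2 \rangle$, $m \geq 0$. The words of even length form a characteristic subgroup of $W_m$, which is free on the elements $y_j=x_1x_j$ with $j \geq 2$. The determinant of the action on its abelianization is a character of $\Aut(W_m)$. These characters are compatible with stabilization, so they define a homomorphism $K_1^{\oplus}(\C) \rightarrow \{\pm 1\}$.

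Let $\phi \in \Aut(W_2)$ fix $x_1$ and send $x_2$ to $x_1x_2x_1$. It inverts $y_2$, so its class in $K_1^{\oplus}(\C)$ is non-zero. On the other hand, $\phi$ is an automorphism of the sequence $\langle x_1 \rangle \rightarrowtail W_2 \twoheadrightarrow \langle x_2 \rangle$ which is the identity on both ends. Its class in $K_1(\C)$ is therefore zero.
\end{ex}

\end{document}
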